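# Exact Birhythmicity Conditions and a Lorenz Attractor in an Oscillatory System with Nonlocal Inertial Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the complex Ginzburg–Landau equation coupled to a slow diffusing field, a model in which Casagrande and Mikhailov found birhythmicity and, in simulations, turbulence. Necessary and sufficient conditions are derived for birhythmicity and for the stability of uniform oscillations at all wavenumbers. They show that the birhythmic region is smaller than reported, and that the slow oscillations can be unstable. We then prove that the model is chaotic. For any coupling $0<K\le 1/2$ and relaxation time $\tau>8/K$, every sufficiently long interval or non-square rectangle supports a Lorenz attractor for an open set of the remaining parameters. This occurs where the uncoupled medium is Benjamin–Feir stable.

## 1. Introduction

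Since the work of Winfree [1] and Kuramoto [2], populations of coupled oscillators have been a basic setting for the study of synchronization and turbulence. For local coupling, the standard description is the complex Ginzburg–Landau equation. If the oscillators also exchange a rapidly diffusing substance, the coupling becomes nonlocal. Tanaka and Kuramoto [3] derived the amplitude equation for this case, in which the mediating field responds instantaneously, and analyzed its uniform oscillations at all wavenumbers. Ipsen and Sørensen [4] showed that a slow real mode can cause finite-wavelength instabilities.

Casagrande and Mikhailov [5] gave the mediating field a finite relaxation time. They found that slow and rapid uniform oscillations can then coexist, and identified this birhythmicity with the presence of three real roots of a frequency equation. From plots of a phase diffusion coefficient they concluded that the slow oscillations are always stable. Their evidence for chaos was numerical. Spatially uniform versions of the model appear in the theory of dynamical quorum sensing [6,7]. Other birhythmic media have been treated by normal forms [8,9] and by simulations, which show turbulence near a fold of limit cycles [10].

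Chaos has been proved for the Ginzburg–Landau equation with broken phase symmetry [11] and with large third-order dispersion [12]. These proofs locate a triple zero eigenvalue and obtain chaotic invariant sets from Shilnikov loops. Such sets need not attract. In the presence of a reflection symmetry, a triple zero eigenvalue can instead lead to the Shimizu–Morioka system [13], which has a persistent chaotic attractor [14]. We use this route. The difficulty is to find such a point in the given model and to show that all of its infinitely many other modes are damped.

Below, we first determine the birhythmic region exactly (Theorem 1). The long-wave analysis of [5] is then replaced by a criterion valid at all wavenumbers (Theorems 2 and 3). Our principal result, Theorem 4, establishes a Lorenz attractor of the full partial differential equations in arbitrarily large systems. To our knowledge, it is the first proof of chaos in this model.

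## 2. The Model

The oscillation amplitude $\eta$ and the coupling field $z$ obey [5]

$$
\begin{aligned}
\partial_t\eta&=(1+i\omega)\eta-(1+i\alpha)|\eta|^2\eta+(1+i\beta)\nabla^2\eta+K(z-\eta),\\
\tau\,\partial_t z&=\eta-z+l^2\nabla^2z,
\end{aligned}\tag{1}
$$

with $K,\tau,l>0$. The equations are invariant under a constant phase shift. Complex conjugation reverses the signs of $\omega,\alpha,\beta$ and of all frequencies.

For a uniform oscillation $\eta=\rho e^{-i\gamma t}$ we put

$$
s=\tau\gamma,\qquad \kappa=K\tau,\qquad \delta=\frac{l^2}{\tau},\qquad c=\frac{\kappa}{1+s^2},\qquad R=\tau\rho^2 .\tag{2}
$$

Substitution into (1) gives $z=\eta/(1-is)$ and

$$
f(s):=s+\kappa\frac{s+\alpha s^2}{1+s^2}=\tau(\alpha-\omega),\qquad R=\tau-cs^2>0 .\tag{3}
$$

For $K\le1$ the condition $R>0$ always holds.

We write $\eta=\rho e^{-i\gamma t}(1+u)$ and $z=\rho e^{-i\gamma t}[(1-is)^{-1}+v]$. With a dot denoting $\tau\partial_t$, system (1) becomes

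$$
\begin{aligned}
\dot u&=-c(1+is)u-R(1+i\alpha)(|1+u|^2-1)(1+u)+\kappa v+\tau(1+i\beta)\nabla^2u,\\
\dot v&=u-(1-is)v+l^2\nabla^2v .
\end{aligned}\tag{4}
$$

For a small perturbation with wavenumber $q$, let

$$
Q=\tau q^2,\quad p=c+R+Q,\quad \nu=cs+\alpha R+\beta Q,\quad w=1+\delta Q,\quad B=R\sqrt{1+\alpha^2}.
$$

The linearized equations are

$$
\dot u=-(p+i\nu)u-R(1+i\alpha)\bar u+\kappa v,\qquad \dot v=u-(w-is)v.\tag{5}
$$

Their growth rates $\Lambda$ are the roots of

$$
P(\Lambda)=[(\Lambda+p)^2+\nu^2-B^2][(\Lambda+w)^2+s^2]-2\kappa[(\Lambda+p)(\Lambda+w)+\nu s]+\kappa^2.\tag{6}
$$

For real $\Lambda$, eliminating $v$ gives $\Gamma u+R(1+i\alpha)(u+\bar u)=0$, where

$$
\Gamma=\Lambda+(1+i\beta)Q+\frac{\kappa}{1-is}-\frac{\kappa}{\Lambda+w-is}.
$$

Hence

$$
P=[(\Lambda+w)^2+s^2]\,\Phi,\qquad \Phi=|\Gamma|^2+2R\,\mathrm{Re}[(1-i\alpha)\Gamma].\tag{7}
$$

We call a root *stable* if its real part is negative. Along solutions of (5),

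$$
\tfrac12\,(|u|^2+\kappa|v|^2)^{\displaystyle\cdot}\le-(p-B)|u|^2+2\kappa|u||v|-\kappa w|v|^2 .
$$

Therefore all four roots are stable whenever

$$
(p-B)\,w>\kappa ,\tag{8}
$$

and in particular for all large $Q$.

## 3. Birhythmicity

We call the system *birhythmic* if two of the oscillations (3) are linearly stable against uniform perturbations. At $Q=0$ the phase shift contributes a zero root, and

$$
P/\Lambda=\Lambda^3+2(1+c+R)\Lambda^2+(N+2mR)\Lambda+2RE,\tag{9}
$$

where

$$
m=2+c(1+\alpha s),\qquad N=(1+c)^2+(1-c)^2s^2,
$$

$$
E=(1+s^2)f'(s)=1+s^2+c(1+2\alpha s-s^2).
$$

By the Routh–Hurwitz criterion, the cubic (9) is stable exactly when $E>0$ and

$$
H:=(1+c+R)(N+2mR)-RE>0.\tag{10}
$$

**Lemma 1.** *If $E>0$ and either $c\ge1$ or $c^2s^2\le8m$, then $H>0$.*

*Proof.* Using $2m-E=3+c-(1-c)s^2$, we find

$$
H=2mR^2+[(1+c)^2+3+c+2cm-c(1-c)s^2]R+(1+c)N .
$$

If $c\ge1$, then $2m>E>0$ and every coefficient is positive. If $c<1$ and $c^2s^2\le 8m$, then

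$$
H>2mR^2-c(1-c)s^2R+(1-c)^2s^2 .
$$

This quadratic in $R$ has discriminant $(1-c)^2s^2(c^2s^2-8m)\le0$. ∎

With $\Delta=\tau(\alpha-\omega)$, the frequency equation (3) is

$$
s^3+(\kappa\alpha-\Delta)s^2+(1+\kappa)s-\Delta=0 .\tag{11}
$$

Let $s$ be one root and $s',s''$ the other two. Vieta's formulas give $\kappa=s(s'+s'')+s's''-1$ and $\kappa\alpha=ss's''-s-s'-s''$. It follows that

$$
m=1+s's'',\qquad c(s-\alpha)=s'+s'' .\tag{12}
$$

Suppose that the roots are real and distinct. We call the one of smallest modulus *slow* and the one of largest modulus *rapid*. If $s'<s''<0<s$, then $s(|s'|+|s''|)=s's''-1-\kappa$, so that $s<|s''|$. Thus, for every sign pattern, the slow and rapid roots are the two outer ones, and the middle root has the sign of the rapid one.

**Theorem 1.** *The system is birhythmic if and only if (11) has three distinct real roots and the rapid root satisfies $R>0$ and $H>0$. For $K\le1$, birhythmicity occurs for some $\omega$ if and only if*

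$$
K\tau>\kappa_c(\alpha)=3\tan^2\frac{\pi-\arctan|\alpha|}{3}-1 .\tag{13}
$$

*Proof.* The outer roots have $E>0$, the middle root has $E<0$, and a multiple root has $E=0$. The slow root has a larger $R$ than the rapid one. It also has $m=1+s's''>s^2$ by (12), so Lemma 1 gives $H>0$. This proves the first statement.

For the second, put $s=\tan\theta$ and $\vartheta=\arctan\alpha$. Then

$$
f'=1+\kappa\,\frac{\cos^2\theta\,\cos(2\theta-\vartheta)}{\cos\vartheta}.
$$

The fraction is stationary where $\sin(3\theta-\vartheta)=0$. Its minimum is $-\cos^3\theta_*/\cos\vartheta$, with $\theta_*=(\pi-|\vartheta|)/3$. Since $\cos\vartheta=-\cos3\theta_*$, this minimum equals $-1/\kappa_c$. For $\kappa\le\kappa_c$, the function $f$ is therefore strictly increasing and birhythmicity is impossible.

Let $\kappa>\kappa_c$. After complex conjugation, if necessary, $f$ has a first local maximum $s_0>0$. At $\Delta=f(s_0)$ the cubic has the double root $s_0$ and a simple root $s>s_0$. For the latter,

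$$
m=1+s_0^2,\qquad \kappa=2ss_0+s_0^2-1,\qquad cs<2s_0+s_0^2/s<3s_0 .
$$

If $s_0^2\le8$, this gives $c^2s^2<8m$. If $s_0^2>8$ and $c<1$, then $s>2s_0$, so $cs<5s_0/2$ and again $c^2s^2<8m$. Lemma 1 yields $H>0$ in all cases. A small decrease of $\Delta$ splits the double root and preserves this inequality. ∎

In particular, $\kappa_c(0)=8$ and $\kappa_c(1)=2$.

The condition $H>0$ is missing in [5], and it matters for the parameters used there. Take $K=1/2$, $\tau=10$, $\omega=2$ and $\alpha=2.8$. The roots of (11) are $-4$ and $-1\pm\sqrt3$. For the rapid root, $m=-1$, $R=90/17$ and $N=164/17$. Hence $N+2mR=-16/17$ and $H<0$. There are three uniform oscillations, but only one is stable.

## 4. Phase Dynamics and Stability at All Wavenumbers

From (7) we obtain $P(0)=Q\,S(Q)$, where

$$
\begin{aligned}
S={}&Q\,\big|(1+i\beta)(w-is)+c\delta(1+is)\big|^2\\
&+2R\big\{(1+\alpha\beta)(w^2+s^2)+c\delta[(1+\alpha s)w+s(\alpha-s)]\big\}.
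\end{aligned}\tag{14}
$$

We also define $T=p+w$ and

$$
J_\pm=T^2-B^2+(\nu\pm s)^2,\qquad \mathcal H=pw\,(J_+J_-+4s^2B^2)-\kappa T^2J_- .\tag{15}
$$

It is shown in Appendix A that the four roots of $P$ satisfy

$$
\prod_{j<k}(\Lambda_j+\Lambda_k)=4\mathcal H .\tag{16}
$$

**Theorem 2.** *All roots of $P$ are stable for every $q\ne0$ if and only if $S(Q)>0$ and $\mathcal H(Q)>0$ for all $Q>0$.*

*Proof.* If all roots are stable, both $P(0)$ and the product (16) are positive. Conversely, the roots are stable for large $Q$ by (8). As $Q$ decreases, a root can reach the imaginary axis only at zero, which requires $S=0$, or in a conjugate pair, which requires $\mathcal H=0$. ∎

Thus $S=0$ marks stationary instabilities, while oscillatory ones require $\mathcal H=0$. If (9) is stable as well, the oscillation is orbitally asymptotically stable in every interval or rectangle with no-flux boundaries, by the principle of linearized stability [15].

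The phase dynamics approximation is the limit $Q\to0$. By (9) and (14), the small root is $\Lambda=-C_2Q+O(Q^2)$, with

$$
C_2=\frac{l^2}{\tau}+\frac{1+\alpha\beta-l^2/\tau}{f'(s)} .\tag{17}
$$

This is the phase diffusion coefficient in closed form. The conclusion of [5] that slow oscillations are always stable fails in two ways.

First, $f'\to0^+$ at the boundary where the slow and middle roots merge. If $l^2/\tau>1+\alpha\beta$, then $C_2\to-\infty$ there. This applies to the values $l=\tau=10$, $\alpha=2.5$, $\beta=1$ used in [5].

Second, $C_2>0$ does not ensure stability. Take $K=1/2$, $l=\tau=10$, $\alpha=\omega=5/2$ and $\beta=-2$. The roots of (11) are $0$, $-1/2$ and $-12$, and the system is birhythmic by Lemma 1. The slow oscillation has $C_2=23/3$. However, $S(5)=103025-157080<0$, so perturbations with $q^2=1/2$ grow.

The conclusion does hold under the following conditions.

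**Theorem 3.** *Let $K\le1$, and consider a uniform oscillation with $\rho^2\ge1/2$ and with $s$ between $0$ and $\alpha$. It is stable at all wavenumbers for every $l>0$ if and only if $1+\alpha\beta\ge0$.*

The proof is given in Appendix A. The amplitude condition is automatic for $K\le1/2$. By (12), the condition on $s$ holds for the slow mode whenever the two modes rotate in opposite directions.

## 5. Chaotic Regimes

We use one published result about chaos. Capiński, Turaev and Zgliczyński [14] proved, with computer assistance, that the Shimizu–Morioka system

$$
\xi_1'=\xi_2,\qquad \xi_2'=\xi_1-\lambda\xi_2-\xi_1\xi_3,\qquad \xi_3'=-a\xi_3+\xi_1^2\tag{18}
$$

has a Lorenz attractor for a nonempty open set of positive $(a,\lambda)$. The attractor is meant in the sense of the Afraimovich–Bykov–Shilnikov model [16]. It persists under $C^1$-small perturbations of the vector field and contains infinitely many saddle periodic orbits. Each of its trajectories has a positive maximal Lyapunov exponent [16,17].

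**Theorem 4.** *Let $0<K\le1/2$ and $\tau>8/K$. There is a length $L_0$ with the following property. Consider (1) with no-flux boundaries on an interval of length $L>L_0$, or on a rectangle $L\times L'$ with $L>L_0$ and $L'<L$. Then, for a nonempty open set of $(\omega,\alpha,\beta,l)$, the system taken modulo constant phase shifts has a Lorenz attractor, which attracts an open set of initial data in $H^1$. These parameters lie in the birhythmic region and satisfy $1+\alpha\beta>0$.*

*If $K\tau>8$ is fixed and $\tau$ is sufficiently large, the Lorenz attractor coexists with an orbitally asymptotically stable rapid uniform oscillation.*

The scheme of the proof is given here, and the calculations are in Appendix B.

We set $\alpha=0$ and use $s$ as a parameter in place of $\omega$. Since $\kappa>8$, there is a unique $s_0\in(1,\sqrt3)$ with $\kappa=(1+s_0^2)^2/(s_0^2-1)$. It is the first local maximum of $f$, where the slow and middle roots merge, and $f''(s_0)<0$. Define

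$$
\sigma=\frac{2s_0}{s_0^2-1},\qquad \chi=\frac{3s_0^2-1}{s_0(1+s_0^2)},\qquad \beta_0=-(\sigma+\chi R),\qquad I=\sigma|\beta_0| .\tag{19}
$$

The longest nonuniform mode, $\cos(\pi x/L)$, has $Q=Q_1=\tau\pi^2/L^2$. All other nonuniform modes have $Q>Q_1$.

**Lemma 2.** *For every small $Q_1>0$ there are values $(\beta,\delta)=(\beta_0,1)+O(Q_1)$ such that, at $s=s_0$:*

*(a) The cubic (9) has a simple zero root, and $P$ has a double zero root at $Q=Q_1$. Their other roots are stable, as are all roots of $P$ for $Q>Q_1$.*

*(b) For nearby parameters, let $-e$ be the small root of (9), and let $\Lambda^2+b_1\Lambda+b_0$ be the factor of $P$ at $Q_1$ containing the two small roots. Then $(s,\beta,\delta)\mapsto(e,b_0,b_1)$ is a local diffeomorphism, and $e>0$ for $s<s_0$.*

To remove the phase symmetry, let $\langle\cdot\rangle$ denote the spatial mean and impose $\mathrm{Im}\langle u\rangle=0$. This adds the terms

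$$
-i\varpi(1+u),\qquad -i\varpi[(1-is)^{-1}+v]\tag{20}
$$

to the right-hand sides of (4). The real number $\varpi(u,v)$ is fixed by $\mathrm{Im}\langle\dot u\rangle=0$. Since the Laplacian has zero mean, $\varpi$ is a smooth function near zero in $H^1$, and we obtain a semilinear parabolic system. Its linearization has the roots of (9), together with the roots of $P$ at the nonzero admissible wavenumbers.

At the critical point of Lemma 2, this system has a triple zero eigenvalue and the rest of its spectrum is stable. The center manifold theorem [15,18] provides a three-dimensional, locally invariant and exponentially attracting manifold. It has any prescribed finite smoothness, also in the parameters, and it respects the reflection $x\mapsto L-x$.

The double zero at $Q_1$ forms a Jordan block (Appendix B.2). We take coordinates $X,Y$ in this block and $Z$ along the uniform null vector. The reflection acts as $(X,Y,Z)\mapsto(-X,-Y,Z)$. After a parameter-dependent linear change of variables, the reduced equations are

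$$
\dot X=Y+\dots,\qquad \dot Y=-b_0X-b_1Y+A_1XZ+\dots,\qquad \dot Z=-eZ+A_2X^2+\dots\tag{21}
$$

By symmetry, the omitted quadratic terms are $XZ$ and $YZ$ in the first equation, $YZ$ in the second, and $XY$, $Y^2$ and $Z^2$ in the third. All other omitted terms have degree at least three.

**Lemma 3.** *With a suitable normalization of $X$ and $Z$, the coefficients at the critical point are*

$$
A_1=-\frac{2Rf''(s_0)}{I}\,Q_1+O(Q_1^2)>0,\qquad A_2=-\frac{2\chi R^2}{I}\,Q_1+O(Q_1^2)<0 .
$$

*Proof of Theorem 4.* Fix $L$ so large that both lemmas apply, and fix $(a,\lambda)$ for which (18) has a Lorenz attractor. By Lemma 2(b), for small $\varepsilon>0$ the parameters can be chosen so that

$$
b_0=-\varepsilon^2,\qquad b_1=\lambda\varepsilon,\qquad e=a\varepsilon .
$$

Since $A_1A_2<0$, we can use the scaling of [13],

$$
X=\frac{\varepsilon^{3/2}\xi_1}{\sqrt{-A_1A_2}},\qquad Y=\frac{\varepsilon^{5/2}\xi_2}{\sqrt{-A_1A_2}},\qquad Z=-\frac{\varepsilon^2\xi_3}{A_1},
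$$

together with the slow time $\varepsilon t/\tau$. The displayed terms of (21) become exactly (18). The omitted terms are $O(\varepsilon)$, with their derivatives, on bounded sets of $\xi$.

For small $\varepsilon$, the reduced system therefore has a Lorenz attractor. It attracts an open set in $H^1$ because the center manifold is exponentially attracting. It persists under small changes of all parameters, including $\alpha$, because the reduced vector field depends continuously on them in $C^1$.

Since $e>0$, the value of $s$ lies slightly below $s_0$. The proof of Theorem 1 shows that the system is birhythmic there. We have $1+\alpha\beta>0$ because $\alpha$ is close to zero. The coexistence statement is proved in Appendix B.3. ∎

The chaotic trajectories are spatially nonuniform, because uniform states occupy only the $Z$ axis. As an example, for $K=1/2$ and $\tau=18$ we have $s_0=\sqrt2$ and $R=12$. For large $L$, Lorenz attractors then occur near

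$$
\omega=-\tfrac{2\sqrt2}{9},\qquad \alpha=0,\qquad \beta=-12\sqrt2,\qquad l=3\sqrt2 .
$$

## 6. Discussion

Birhythmicity and the linear stability of uniform oscillations in model (1) are now described by exact conditions. These conditions reveal an oscillatory instability of the rapid mode, and both long-wave and finite-wavenumber instabilities of the slow mode.

The chaos of Theorem 4 is caused by inertial coupling. Near a fold of limit cycles the frequency becomes an additional slow variable, and a phase equation of first order in time is no longer sufficient. The longest spatial mode oscillates and shifts the mean frequency, which in turn changes the restoring force on that mode. The condition $K\tau>8$ is exactly the birhythmicity threshold (13) at $\alpha=0$. Thus, for $K\le1/2$ and nearly isochronous oscillators, any inertia above this threshold also allows chaos.

Theorem 4 concerns low-dimensional chaos of small amplitude, in a narrow parameter region that depends on $L$. It does not establish the large bursts of synchronization and desynchronization seen in the simulations of [5]. A proof of their existence remains open.

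## Appendix A

**Identity (16).** Put $D=p^2+\nu^2-B^2$ and $D_z=w^2+s^2$. The coefficients $P_j$ of $\Lambda^j$ in (6) are

$$
P_3=2T,\qquad P_2=D+D_z+4pw-2\kappa,
$$

$$
P_1=2(pD_z+wD-\kappa T),\qquad P_0=DD_z-2\kappa(pw+\nu s)+\kappa^2 .
$$

By Orlando's formula, the product in (16) equals $P_1P_2P_3-P_1^2-P_0P_3^2$. The terms in $\kappa^2$ cancel, leaving $4(pw\,\Pi-\kappa T^2J_-)$, where

$$
\Pi=(D-D_z)^2+4T(pD_z+wD)=(T^2-B^2+\nu^2-s^2)^2+4T^2s^2 .\tag{A1}
$$

With $G=B^2-\nu^2$ and $U=T^2+s^2-G$, we have $J_\pm=U\pm2\nu s$ and

$$
\Pi=U^2+4s^2G=J_+J_-+4s^2B^2 .
$$

This proves (16).

**Proof of Theorem 3.** By symmetry we may assume $0\le s\le\alpha$. Then $E>0$ and $m\ge2+cs^2$, so (9) is stable by Lemma 1. If $1+\alpha\beta<0$, formula (17) gives $C_2<0$ for small $l$.

Now let $1+\alpha\beta\ge0$ and $Q>0$. Then $S>0$ by (14), and it remains to prove $\mathcal H>0$. The hypotheses give $\kappa\le\tau\le2R$ and $\kappa=c+\tau-R<p$. They also give $1+\beta s\ge0$ and $c(1+\alpha s)\ge\kappa$. Expanding,

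$$
D=c\kappa+(1+\beta^2)Q^2+2cR(1+\alpha s)+2cQ(1+\beta s)+2RQ(1+\alpha\beta),
$$

and therefore

$$
D-\kappa p\ge Q^2-\kappa Q+\kappa R>0.\tag{A2}
$$

There are three cases.

*Case $\nu<0$.* Here

$$
p\ge p+\alpha\nu=c(1+\alpha s)+R(1+\alpha^2)+(1+\alpha\beta)Q\ge\kappa+B .
$$

Since $w>1$, condition (8) holds. All roots are stable, so $\mathcal H>0$.

*Case $0\le\nu<B$.* Here $G>0$, $U>0$, $J_-\le U$ and $\Pi\ge U^2$. Moreover,

$$
p^2U-T^2D=p^2s^2+G(T^2-p^2)\ge0 .
$$

By (A2), $\mathcal H\ge U(pwU-\kappa T^2)\ge UT^2(wD/p-\kappa)>0$.

*Case $\nu\ge B$.* If $J_-\le0$, then $\mathcal H\ge pw\Pi>0$ by (A1) and $D>0$. If $J_->0$, we use $J_+\ge T^2$ to obtain $\mathcal H\ge J_-T^2(pw-\kappa)>0$. ∎

## Appendix B

Throughout this appendix $\alpha=0$, so that $B=R$. Unless stated otherwise, $s=s_0$. Then $E=0$ and $c=(1+s^2)/(s^2-1)$.

### B.1. Proof of Lemma 2

*Step 1: long waves.* With $\mu=\Lambda+\delta Q$ we have

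$$
\Gamma=(1-\delta+i\beta)Q+h(\mu),\qquad h(\mu)=\mu+\frac{\kappa}{1-is}-\frac{\kappa}{1+\mu-is}.
$$

Direct differentiation gives $h'(0)=i\sigma$ and $\mathrm{Re}\,h''(0)=\sigma\chi$. Up to terms of third order in $(\Lambda,Q)$,

$$
\Phi=2R(1-\delta)Q+(1-\delta)^2Q^2+(\sigma\mu+\beta Q)^2+R\sigma\chi\mu^2 .\tag{B1}
$$

At $Q=0$, the two nonzero roots of (9) are stable because $m=2+c>0$. For small $Q$ we can therefore factor

$$
\Phi=(\Lambda^2+b_1\Lambda+b_0)\,V,
$$

where $b_0$, $b_1$ and $V$ are analytic and $V=I$ at $\Lambda=Q=0$. Write $b_j=Q\hat b_j$. Comparison with (B1) gives, at $Q=0$,

$$
I\hat b_0=2R(1-\delta),\qquad I\hat b_1+V_\Lambda\hat b_0=2\sigma(\beta-\delta\beta_0).\tag{B2}
$$

Hence $\hat b_0=\hat b_1=0$ at $(Q,\beta,\delta)=(0,\beta_0,1)$, and the Jacobian with respect to $(\beta,\delta)$ is nonsingular there. By (16), $\mathcal H$ equals $b_1$ times a factor that is positive near $Q=0$. In particular, $\mathcal H=O(Q^2)$ at $(\beta_0,1)$.

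*Step 2: all wavenumbers at $(\beta,\delta)=(\beta_0,1)$.* From (14) and $E=0$,

$$
S\ge2R[w^2+s^2+c(w-s^2)]=2RQ(2+c+Q).\tag{B3}
$$

Put $n=p-w=c+R-1>0$. Since $T>R$, we have $J_->0$, and $\mathcal H=pwJ_-\Psi$ with

$$
\Psi=J_++\frac{4s^2R^2}{J_-}-\kappa\Big(4+\frac nw-\frac np\Big).\tag{B4}
$$

By Step 1, $\Psi(0)=\Psi'(0)=0$. Both $J_\pm$ are quadratic in $Q$ with leading coefficient $4+\beta_0^2$. Let $J_0=J_-(0)$. We use the bounds

$$
\frac1{J_-}\ge\frac2{J_0}-\frac{J_-}{J_0^2},\qquad \frac1w\le1-Q+Q^2,\qquad \frac1p\ge\frac1{c+R}-\frac{Q}{(c+R)^2}.
$$

Each is exact to first order at $Q=0$. The constant and linear terms in (B4) therefore cancel, and

$$
\Psi\ge Q^2\Big[(4+\beta_0^2)\Big(1-\frac{4s^2R^2}{J_0^2}\Big)-\kappa n\Big].\tag{B5}
$$

The bracket is positive, as three estimates show.

(i) Since $J_0>2R(c+1)$, we have $4s^2R^2/J_0^2<(s^2-1)^2/(4s^2)<1/3$.

(ii) We have $\sigma=s(c-1)$. Also $\chi\ge1$, because $3s^2-1-s(1+s^2)=(s-1)(1+2s-s^2)\ge0$. Hence $|\beta_0|\ge n$.

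(iii) The assumption $K\le1/2$ gives $R=\tau-\kappa+c\ge c(s^2+2)$. Therefore

$$
|\beta_0|\ge\frac{3s^4+7s^2-2}{s(s^2-1)}>\frac32\,\kappa .
$$

The last inequality is equivalent to $3s^2(2-s)(s^2+2)+(2s^2-3s-4)>0$. On $[1,\sqrt3]$ we have $s^2(2-s)>2/3$, so the first term exceeds $6$. The second term is at least $-5$.

Together these give $\tfrac23\beta_0^2>\kappa n$. By Theorem 2, all roots are stable for every $Q>0$. Moreover, (B3) and (B5) bound $b_0$ and $b_1$ from below by positive multiples of $Q^2$ for small $Q$. Thus $\partial_Q\hat b_j>0$ at $(0,\beta_0,1)$.

*Step 3: the critical point.* By (B2) and the implicit function theorem, the equations $\hat b_0=\hat b_1=0$ at $Q=Q_1$ have a solution $(\beta,\delta)=(\beta_0,1)+O(Q_1)$.

For $(\beta,\delta)$ near $(\beta_0,1)$, both $\hat b_j$ increase on a fixed interval $[0,Q_*]$. They are therefore positive on $(Q_1,Q_*]$, and all roots are stable there. Above some fixed $Q^*$, stability follows from (8). On $[Q_*,Q^*]$ it follows from Step 2 by continuity, once $Q_1$ is small. This proves (a).

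By (9), $e$ depends only on $s$ and is a positive multiple of $f'(s)$. Since $f''(s_0)<0$, we have $\partial_se<0$. Together with (B2), this proves (b). ∎

### B.2. Proof of Lemma 3

At the critical point, with $\Lambda=0$ and $Q=Q_1$,

$$
\mathrm{Im}\,\Gamma=(\sigma\delta+\beta)Q_1+O(Q_1^2)=-\chi RQ_1+O(Q_1^2)\ne0 .\tag{B6}
$$

A null vector satisfies $\Gamma u+R(u+\bar u)=0$, so $\Gamma u$ is real. The kernel is therefore one-dimensional, and the double zero is a Jordan block. We let $X$ multiply the null vector with

$$
u=\sqrt2\,u_0\cos(\pi x/L),\qquad u_0=\bar\Gamma/|\Gamma| .
$$

The condition $\Phi=0$ reads $|\Gamma|^2=-2R\,\mathrm{Re}\,\Gamma$. It gives $\mathrm{Im}\,u_0^2=\mathrm{Im}\,\Gamma/R$.

The uniform null vector is tangent to the branch of uniform oscillations. We normalize $Z$ so that $Z=s-s_0+O((s-s_0)^2)$ along this branch.

*The coefficient $A_1$.* At the critical parameters, the $(X,Y)$ block of the linearization of (21) at $(0,0,Z)$ has determinant $-A_1Z+O(Z^2)$. Along the branch, $\omega$ changes only by $O((s-s_0)^2)$, and this determinant equals $b_0(s)$. Hence $A_1=-\partial_sb_0$. By (14), for $s$ near $s_0$,

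$$
b_0V|_{\Lambda=0}=\Phi|_{\Lambda=0}=2RQ_1[1-\delta+\delta f'(s)]+O(Q_1^2).
$$

Differentiating at $s_0$, where $b_0=f'=0$ and $\delta=1+O(Q_1)$, gives the stated value of $A_1$.

*The coefficient $A_2$.* Consider the functional $\ell=\mathrm{Im}\langle u+c(1+is)v\rangle$. In (4) all linear contributions to $\dot\ell$ cancel, and

$$
\dot\ell=-R\,\mathrm{Im}\langle u^2\rangle+\text{cubic terms}.
$$

The terms (20) add $-\varpi\,[f'(s_0)+\mathrm{Re}\langle u+c(1+is)v\rangle]$. Here $f'(s_0)=0$, and the linear parts of both factors vanish on nonuniform modes. These terms therefore contribute no $X^2$ term.

Thus $\ell$ is the left null vector of the uniform mode, and $Z$ is proportional to $\ell$. Along the branch, $dR/ds=-\sigma$ at $s_0$, and

$$
\frac{d\ell}{ds}=\frac1{2R}\frac{dR}{ds}\,\mathrm{Im}\,h'(0)-\frac12\mathrm{Re}\,h''(0)=-\frac{\sigma^2}{2R}-\frac{\sigma\chi}2=-\frac I{2R}.
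$$

Hence $Z=-2R\ell/I$, and

$$
A_2=\frac{2R^2}{I}\,\mathrm{Im}\,u_0^2=\frac{2R}{I}\,\mathrm{Im}\,\Gamma .
$$

Substituting (B6) completes the proof. ∎

### B.3. Stability of the rapid oscillation

Fix $\kappa>8$, and take $\delta=1$ and $\omega=-f(s_0)/\tau$. By Vieta's formulas the rapid root is $s=\sigma$. It has $c=s_0^2-1$, and $R\to\infty$ as $\tau\to\infty$. Its cubic (9) is stable by the proof of Theorem 1. By (14) and (17), $S\ge2RE>0$ and $C_2=1$.

Formula (B4) applies with $s=\sigma$. We have $J_-\ge2Rs_0^2$, and the triangle inequality gives $\sqrt{J_+}\ge\sqrt{J_-}-2\sigma$. With $y=J_-/R\ge2s_0^2$, it follows that

$$
\Psi/R\ge(1-o(1))\,(y+4\sigma^2/y)-\kappa-o(1)\qquad(\tau\to\infty),
$$

uniformly in $Q$ and $\beta$.

If $s_0\le8/5$, then $(1+s_0^2)^2<8s_0$, by convexity and the values at $s_0=1$ and $8/5$. Hence $y+4\sigma^2/y\ge4\sigma>\kappa$.

If $s_0>8/5$, then $\sigma<s_0^2$, so the minimum over $y$ is attained at $y=2s_0^2$. It exceeds $\kappa$ by

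$$
\frac{(s_0^2-3)^2(s_0^2+1)}{(s_0^2-1)^2}>0 .
$$

For large $\tau$, the rapid oscillation is thus stable at all wavenumbers by Theorem 2. This property survives small changes of the parameters. For small $Q$ it follows from $C_2>0$, for large $Q$ from (8), and in between from continuity. It therefore holds at the parameters of Theorem 4 when $L$ is large and $\varepsilon$ is small. ∎
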